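\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}

\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{prop}{Proposition}
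\newtheorem*{defn}{Definition}
\swapnumbers
\newtheorem{stmt}{}[subsection]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Invariant Hilbert schemes in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let a reductive group $G$ act on an affine scheme. In characteristic
  $0$, the invariant Hilbert scheme of Alexeev and Brion parametrizes
  the $G$-stable closed subschemes whose coordinate rings contain each
  simple module with a prescribed finite multiplicity. In
  characteristic $p>0$ these multiplicities jump in flat families, and
  their construction breaks down.

  We construct invariant Hilbert and Quot schemes for a split
  reductive group over any noetherian ring. To each flat family we
  attach a locally constant collection of Hilbert polynomials, one for
  each weight. The families with given polynomials are parametrized by
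  a quasi-projective scheme, which is projective when the ring of
  invariants is finite over the base. The cohomological obstructions
  are removed by restriction to a Borel subgroup.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Invariant Hilbert schemes}
Let $G$ be a reductive group acting on an affine scheme $\Spec A$ of
finite type. One would like a moduli scheme for the $G$-stable closed
subschemes of $\Spec A$ whose rings of invariants are finite
dimensional. Orbit closures and fibers of the quotient map are
examples. Such subschemes are rarely proper, so Grothendieck's Hilbert
scheme does not apply.

For diagonalizable $G$, over any base, the problem was solved by Haiman
and Sturmfels \cite{HS}. In characteristic $0$ it was solved for
reductive $G$ by Alexeev and Brion \cite{AB}, and for quotients of a
module by Jansou \cite{Jansou}. These schemes are used to classify
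spherical varieties and to resolve quotient singularities; see
\cite{Brion} and \cite{Ter}. Alper, Hall and Rydh \cite{AHR1,AHR2} have
since shown that the Quot functor of a stack with a good moduli space
is an algebraic space. For the quotient of $\Spec A$ by $G$, their
hypothesis means that all closed orbits have linearly reductive
stabilizers.

All of this work depends on the exactness of taking invariants. In
characteristic $p>0$ the hypothesis fails already for $\SL_2$ acting on
a vector space, and no construction seems to be known. It is not even
clear which numerical invariant to fix: multiplicities jump in flat
families, and Euler characteristics need not exist
(\S\ref{ex-jump}). In this paper we solve the problem in every
characteristic, and over $\Z$.

\subsection{The main results}
\label{main}
Let $G$ be a split reductive group scheme over $\Z$ and let $\Lambda$ be
a noetherian ring. Let $A$ be a finitely generated $\Lambda$-algebra
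with $G$-action, and let $M$ be a finite $A$-module with compatible
$G$-action.

For a noetherian $\Lambda$-algebra $R$, a \emph{family} over $R$ is a
quotient $N$ of $M_R = M\otimes_\Lambda R$ by a $G$-stable
$A_R$-submodule such that
\begin{itemize}
\item $N$ is flat over $R$, and
\item $N$ has \emph{finite multiplicities}: $(N\otimes E)^G$ is a
  finite $R$-module for every representation $E$ of $G$ on a free
  $\Z$-module of finite rank.
\end{itemize}
Families define a functor $\Quot^G(M)$ on locally noetherian
$\Lambda$-schemes. For $M=A$ it is the \emph{invariant Hilbert functor}.

After passing to a central cover of $G$, we may suppose that the half
sum $\rho$ of the positive roots lies in the weight lattice $X$. Write
$\nabla(\lambda)$ for the module induced from $\lambda\in X$. If $R$ is
a field, there are polynomials $P_N(\lambda)\in\Q[t]$ with
\[
  P_N(\lambda)(m) = \dim \bigl(N\otimes\nabla(\lambda+(m-1)\rho)
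  \otimes\nabla((m-1)\rho)\bigr)^G
\]
for all sufficiently divisible $m$; see \S\ref{hilb-poly}. We call
$P_N:X\to\Q[t]$ the \emph{Hilbert polynomial} of $N$. For a function
$P:X\to \Q[t]$, let $\Quot^G_P(M)$ be the functor of families all of
whose fibers have Hilbert polynomial $P$.

\begin{theoreml}
  \label{thmA}
  \begin{enumerate}[(i)]
  \item The functor $\Quot^G(M)$ is the disjoint union of the
    $\Quot^G_P(M)$, and each $\Quot^G_P(M)$ is represented by a
    quasi-projective $\Lambda$-scheme.
  \item Each $\Quot^G_P(M)$ is projective over an affine
    $\Lambda$-scheme of finite type. If $A^G$ is finite over $\Lambda$,
    it is projective over $\Lambda$.
  \end{enumerate}
\end{theoreml}

The Hilbert function used in characteristic $0$ is the value at $m=1$
of the right-hand side above. It remains useful on an open subscheme.

\begin{theoreml}
  \label{thmB}
  Let $h$ be an $\N$-valued function on the dominant weights. The
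  families whose fibers $N_s$ have a good filtration and satisfy
  $\dim (N_s\otimes\nabla(\lambda))^G=h(\lambda)$ for all dominant
  $\lambda$ form an open subscheme of $\Quot^G(M)$, quasi-projective
  over $\Lambda$.
\end{theoreml}

Over a field of characteristic $0$ every module has a good filtration,
so Theorem \ref{thmB} returns the schemes of \cite{AB} and
\cite{Jansou}. Disconnected and non-smooth groups over a field are
treated in \S\ref{complements}. Not every application survives in
characteristic $p$: the finiteness theorem of Alexeev and Brion for
affine spherical varieties is false when $p=2$ (\S\ref{ex-spherical}).

\subsection{The method}
The obstruction to base change for invariants lies in $H^1(G,-)$. We
handle it in the way McNinch \cite{Mc} handles the obstructions to the
existence and conjugacy of Levi factors. One restricts to a Borel
subgroup, which loses nothing by Kempf's vanishing theorem, and argues
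one layer at a time along a filtration. The restriction theorem, and
the resulting vanishing for Steinberg modules in \ref{borel-vanishing},
go back to Cline, Parshall, Scott and van der Kallen \cite{CPSK}. We
combine that vanishing with a finiteness theorem of van der Kallen
\cite{vdK} to make it uniform in all weights and all fibers of a
family (\S\ref{uniform}).

The harder point is that the families with a given Hilbert polynomial
must be shown to be bounded. In characteristic $0$ one recovers a
submodule from its highest weight vectors, which is impossible in
characteristic $p$. We use instead a filtration of each weight space by
finite dimensional pieces, obtained from the open orbit of $G$ on pairs
of Borel subgroups. This orbit and the Steinberg modules are also the
ingredients of Haboush's theorem \cite{Hab}. The filtration allows us to
apply Maclagan's theorem on monomial ideals \cite{Mac}, as Haiman and
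Sturmfels do for a torus; see \S\ref{bounded}.

\subsection{Terminology}
Rings are commutative, and an unadorned $\otimes$ is taken over $\Z$. A
\emph{$G$-module} is a $\Z[G]$-comodule, and a \emph{lattice} is a
$G$-module which is free of finite rank over $\Z$. Modules over a ring
with $G$-action always carry a compatible $G$-action. The groups
$H^i(G,N)$ are computed by the Hochschild complex, so they commute with
filtered colimits and with flat base change. A statement holds for
\emph{sufficiently divisible} $m$ if it holds for all multiples of some
positive integer.

\section{Some preliminaries}

The group $G$ is a quotient, by a finite central subgroup scheme, of the
product of a split torus and a simply connected semisimple group.
Passing to this cover changes neither invariants nor stable submodules,
and by \ref{finite-mult} below it does not change the notion of a
family. \emph{We assume from now on that $G$ is such a product.}

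\subsection{Recollections: representations of a reductive group}
Fix a split maximal torus $T$, with character group $X$, inside a Borel
subgroup $B$ whose roots are negative. Then $\rho\in X$ and
$w_0\rho=-\rho$, where $w_0$ is the longest element of the Weyl group.
The module $\nabla(\lambda)=\ind_B^G\lambda$ is a lattice whose
formation commutes with base change; it is non-zero exactly when
$\lambda$ is dominant. The ring $C=\bigoplus_\lambda\nabla(\lambda)$ is
finitely generated, and $\Z[G]$ is a free $\Z$-module. For all this, see
\cite{Ja}.

\begin{stmt}[{\cite[I.4.5, I.4.8, II.4.5, II.4.13]{Ja}}]
  \label{kempf}
  Let $k$ be a field, $L$ a representation of $G$ over $k$, and
  $\lambda,\mu$ dominant weights. Then
  \begin{enumerate}[(a)]
  \item $H^i(G,L\otimes\nabla(\lambda))\simeq H^i(B,L\otimes\lambda)$
    for all $i\ge0$;
  \item $H^i(G,\nabla(\lambda)\otimes\nabla(\mu)\otimes k)=0$ for all
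    $i>0$.
  \end{enumerate}
\end{stmt}

\begin{stmt}[{\cite[II.3.18, II.3.19]{Ja}}]
  \label{steinberg}
  The Steinberg module $\St_r=\nabla((p^r-1)\rho)\otimes\Fp$ is self
  dual. If $p^r$ divides $n+1$, then
  $\nabla(n\rho)\otimes\Fp\simeq \St_r\otimes L$ for some $G$-module
  $L$.
\end{stmt}

\subsection{Recollections: finiteness theorems}

\begin{stmt}[{\cite{FK}, \cite[Theorem 10.5]{vdK}}]
  \label{fg}
  Let $R$ be a noetherian ring, $A$ a finitely generated $R$-algebra
  with $G$-action, and $N$ a finite $A$-module. Then $A^G$ is a
  finitely generated $R$-algebra, and each $H^i(G,N)$ is a finite
  $A^G$-module. Moreover, for any surjection $A_1\to A_2$ of rings with
  $G$-action, $A_2^G$ is integral over the image of $A_1^G$.
\end{stmt}

In the next two statements $S$ is a polynomial ring over $\Z$ in
finitely many variables, and $\cF$ is a free $S$-module with a fixed
finite basis.

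\begin{stmt}[{\cite[Theorem 1.1 and \S6.2]{HS}}]
  \label{HS}
  Let $S$ and $\cF$ be graded by an abelian group, with homogeneous
  variables and basis, and let $h$ be an $\N$-valued function on that
  group. The functor which sends a ring $R$ to the set of graded quotient
  modules $\cQ$ of $\cF\otimes R$ with $\cQ_a$ locally free of rank
  $h(a)$ for all $a$ is represented by a quasi-projective $\Z$-scheme.
\end{stmt}

\begin{stmt}[\cite{Mac}]
  \label{maclagan}
  A set of monomial submodules of $\cF$, none of which contains
  another, is finite.
\end{stmt}

Maclagan proves this for ideals. For the case of modules, regard the
basis vectors $e_i$ as new variables, and send a submodule to the ideal
generated by it and by all $e_ie_j$.

\subsection{Pairs of Borel subgroups}
\label{pairs}
For $\lambda\in X$ and $n\ge0$, put
\[
  D_{\lambda,n}=\nabla(\lambda+n\rho)\otimes\nabla(n\rho).
\]
This is the space of sections of a line bundle on $G/B\times G/B$. The
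sum $D=\bigoplus D_{\lambda,n}=C\otimes\bigoplus_n\nabla(n\rho)$ is a
finitely generated ring, graded by $X\times\N$. For a $G$-module $N$ we
write
\[
  F(N)=(N\otimes D)^G, \qquad F(N)_{\lambda,n}=(N\otimes D_{\lambda,n})^G.
\]

The group $D_{0,1}^G$ is free of rank one; let $\delta$ be a generator.
The locus where $\delta$ does not vanish is the open orbit
$G/T\subset G/B\times G/B$ through $(B,w_0B)$. View the elements of $D$
as functions on $G\times G$. Evaluation at $(1,\dot w_0)$, for a
representative $\dot w_0\in G(\Z)$ of $w_0$, is a ring homomorphism
$\ev:D\to\Z$. We choose the sign of $\delta$ so that $\ev(\delta)=1$.
On $D_{\lambda,n}$ the map $\ev$ is a $T$-homomorphism to the character
$\lambda+n\rho+w_0(n\rho)=\lambda$. It therefore induces a map
$\ev:F(N)_{\lambda,n}\to N_{-\lambda}$ to a weight space of $N$. These
maps are compatible with products.

\begin{stmt}
  \label{filtration}
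  For any $G$-module $N$, the map $\ev:F(N)_{\lambda,n}\to N_{-\lambda}$
  is injective and satisfies $\ev(\delta\varphi)=\ev(\varphi)$. The
  weight space $N_{-\lambda}$ is the increasing union over $n$ of the
  images.
\end{stmt}

\begin{proof}
  Over any field, $G/B\times G/B$ is integral and $\delta\neq0$. So
  multiplication by $\delta$ is a map of lattices
  $D_{\lambda,n}\to D_{\lambda,n+1}$ which is injective modulo every
  prime, and it stays injective after tensoring with $N$. The colimit
  over $n$ of the $D_{\lambda,n}$ is the space of sections over the open
  orbit, namely $\ind_T^G\lambda$. By the tensor identity and Frobenius
  reciprocity, $\ev$ identifies $(N\otimes\ind_T^G\lambda)^G$ with
  $(N\otimes\lambda)^T=N_{-\lambda}$.
\end{proof}

An element $\varphi$ of $F(N)_{\lambda,n}$ is a $G$-homomorphism
$D_{\lambda,n}^\vee\to N$ whose image contains $\ev(\varphi)$. Hence:

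\begin{stmt}
  \label{lattices}
  Any finite subset of a $G$-module lies in the image of a
  $G$-homomorphism from a lattice.
\end{stmt}

\subsection{Modules with finite multiplicities}
Let $\Lambda$ and $A$ be as in \S\ref{main}, and let $R$ be a noetherian
$\Lambda$-algebra.

\begin{stmt}
  \label{finite-mult}
  For a finite $A_R$-module $N$, the following are equivalent:
  \begin{enumerate}[(a)]
  \item $N$ has finite multiplicities.
  \item For each $z\in A^G$ there is a monic polynomial $f$ over $R$
    with $f(z)N=0$.
  \item $H^i(G,E\otimes N\otimes_RK)$ is finite over $R$ for all $i$,
    all lattices $E$ and all finite $R$-modules $K$.
  \end{enumerate}
  It suffices to check (b) on generators of the $\Lambda$-algebra $A^G$.
\end{stmt}

\begin{proof}
  Assume (a). By \ref{lattices} there are a lattice $E$ and an element
  $\varphi\in(N\otimes E)^G$ whose image generates $N$ over $A_R$. The
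  element $z$ acts on the finite $R$-module $(N\otimes E)^G$, so
  $f(z)\varphi=0$ for some monic $f$. Then $f(z)N=0$, which is (b).

  Assume (b) for generators $z_1,\dots,z_e$ of $A^G$, with polynomials
  $f_j$, and put $A'=A_R/(f_1(z_1),\dots,f_e(z_e))$. Write $R$ as a
  quotient of a polynomial ring over $\Lambda$. Then \ref{fg} shows that
  $A'^G$ is integral over the image of $A^G\otimes_\Lambda R$, hence
  over $R$. It is also finitely generated, so it is finite over $R$.
  Now (c) follows from \ref{fg}. Finally, (c) implies (a).
\end{proof}

Condition (b) is stable under base change and is local on $\Spec R$.
So $\Quot^G(M)$ is indeed a functor, and a sheaf for the Zariski
topology.

\section{Cohomology and base change}

\subsection{Two criteria}
The first criterion is an instance of Nakayama's lemma for half exact
functors \cite{OB}.

\begin{stmt}
  \label{base-change}
  Let $N$ be a family over $R$ and let $E$ be a lattice. Suppose that
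  $H^1(G,E\otimes N_s)=0$ for each closed point $s$ of $\Spec R$. Then
  $H^1(G,E\otimes N\otimes_RK)=0$ for all $R$-modules $K$. Moreover,
  $(E\otimes N)^G$ is finite and locally free over $R$, and its
  formation commutes with any base change.
\end{stmt}

\begin{proof}
  Put $\tau^i(K)=H^i(G,E\otimes N\otimes_RK)$. Since $N$ is flat, a short
  exact sequence of $R$-modules gives a long exact sequence of the
  $\tau^i$. If $\tau^1\ne0$, there is a prime $\pp$ maximal among those
  with $\tau^1(R/\pp)\ne0$, and by hypothesis $\pp$ is not a maximal
  ideal. For $x\notin\pp$ we have $\tau^1(R/(\pp,x))=0$, so $x$ acts
  surjectively on $\tau^1(R/\pp)$. This module is finite by
  \ref{finite-mult}. Each maximal ideal containing $\pp$ contains such
  an $x$, so Nakayama's lemma gives $\tau^1(R/\pp)=0$, a contradiction.

  Thus $\tau^1=0$ and $\tau^0$ is exact. As $\tau^0$ commutes with direct
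  sums, $\tau^0(K)=\tau^0(R)\otimes_RK$. In particular the finite module
  $\tau^0(R)$ is flat.
\end{proof}

\begin{stmt}
  \label{shift}
  Let $R$ be a regular ring of dimension at most $d$, and let $L$ be a
  flat $R$-module with $G$-action. If $H^i(G,L)=0$ for $1\le i\le d+1$,
  then $H^1(G,L\otimes_RK)=0$ for all $R$-modules $K$.
\end{stmt}

\begin{proof}
  Induction on $j$ shows that $H^i(G,L\otimes_RK)=0$ for
  $1\le i\le d+1-j$ when $K$ has projective dimension at most $j$. Take
  $j=d$.
\end{proof}

\subsection{Restriction to a Borel subgroup}

\begin{stmt}
  \label{borel-vanishing}
  Let $L$ be a finite dimensional representation of $G$ over $\Fp$. For
  $r$ large, $H^i(G,L\otimes\End\St_r)=0$ for all $i>0$.
\end{stmt}

\begin{proof}
  Put $\sigma=(p^r-1)\rho$, with $r$ so large that $\mu+\sigma$ is
  dominant for all weights $\mu$ of $L$. Since $\St_r$ is self dual,
  \ref{kempf}(a) identifies the group in question with
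  $H^i(B,L\otimes\St_r\otimes\sigma)$. As a $B$-module, $L$ has a
  filtration whose quotients are the characters $\mu$. For each of them,
  \[
    H^i(B,\St_r\otimes(\mu+\sigma))
    \simeq H^i(G,\St_r\otimes\nabla(\mu+\sigma))=0
  \]
  by \ref{kempf}(a) and (b).
\end{proof}

\subsection{Vanishing in all fibers}
\label{uniform}

\begin{defn}
  A positive integer $m$ is \textbf{adapted} to the $G$-module $N$ if
  \[
    H^1(G,N\otimes\nabla(\lambda)\otimes\nabla(n\rho))=0
  \]
  for all $\lambda\in X$ and all $n\ge0$ with $m\mid n+1$.
\end{defn}

Any multiple of an adapted integer is adapted.

\begin{prop}
  Let $R$ be a finitely generated $\Z$-algebra, $A$ a finitely generated
  $R$-algebra with $G$-action, and $N$ a finite $A$-module. There is an
  integer $m$ which is adapted to $N\otimes_Rk$ for every field $k$ over
  $R$.
\end{prop}

\begin{proof}
  By noetherian induction we may suppose that $R$ is a domain, and we
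  may invert any non-zero element of $R$. So we assume that $R$ is
  regular, of dimension at most $d$, and that $N$ is flat over $R$. Put
  \[
    \cH=\bigoplus_{i=1}^{d+1}H^i(G,N\otimes C\otimes C).
  \]
  By \ref{shift}, it is enough to find $m$ such that the summands
  $H^i(G,N\otimes\nabla(\lambda)\otimes\nabla(n\rho))$ of $\cH$ with
  $m\mid n+1$ vanish. By \ref{fg}, $\cH$ has finitely many generators
  $c_1,\dots,c_t$ over $(A\otimes C\otimes C)^G$.

  If $R$ has characteristic $0$, then $\cH\otimes\Q=0$. Some positive
  integer kills all the $c_j$, and after inverting it we have $\cH=0$.

  Let $R$ have characteristic $p$. The inclusion of the scalars in
  $\End\St_r$ induces a map
  \[
    \eta:\cH\to\bigoplus_{i=1}^{d+1}
    H^i(G,N\otimes C\otimes C\otimes\End\St_r),
  \]
  which is linear over $(A\otimes C\otimes C)^G$. Each $c_j$ comes from
  the cohomology of a finite dimensional $\Fp$-submodule of
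  $N\otimes C\otimes C$. By \ref{borel-vanishing} we may choose $r$ so
  that $\eta(c_j)=0$ for all $j$. Then $\eta=0$.

  Now let $p^r\mid n+1$. By \ref{steinberg}, the module
  $N\otimes\nabla(\lambda)\otimes\nabla(n\rho)$ has $\St_r$ as a tensor
  factor. The map $\St_r\to\St_r\otimes\End\St_r$ given by
  $v\mapsto v\otimes1$ has the equivariant left inverse
  $v\otimes\psi\mapsto\psi(v)$. So $\eta$ is injective on the
  corresponding summands of $\cH$, and they are zero. We take $m=p^r$.
\end{proof}

\section{Hilbert polynomials}

\subsection{Definition}
\label{hilb-poly}
Let $N$ be a family over a field $k$, and let $A'$ be the quotient of
$A_k$ used in the proof of \ref{finite-mult}. Fix $\lambda\in X$. The
module $\bigoplus_nD_{\lambda,n}$ is finite over the finitely generated
ring $\bigoplus_nD_{0,n}$. By \ref{fg}, $\bigoplus_nF(N)_{\lambda,n}$ is
then a finite graded module over the finitely generated algebra
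$\bigoplus_nF(A')_{0,n}$, whose part of degree $0$ is finite
dimensional. So $\dim F(N)_{\lambda,n}$ is a quasi-polynomial in $n$ for
$n$ large. Hence there is a unique $P_N(\lambda)\in\Q[t]$ with
\[
  P_N(\lambda)(n+1)=\dim F(N)_{\lambda,n}
  \qquad\text{for $n+1$ sufficiently divisible.}
\]
This is the Hilbert polynomial of \S\ref{main}. It depends only on the
$G$-module $N$, and it does not change under extension of $k$.

\subsection{The free case}
\label{free}
By \ref{lattices} there are lattices $V'$ and $V$ and equivariant
surjections
\[
  \Lambda\otimes\Sym V'\to A, \qquad A\otimes V\to M.
\]
Every family of quotients of $M$ is thus a family of quotients of the
free module $\Sym V'\otimes V$. \emph{From here until the end of
\S\ref{construction} we assume that $\Lambda=\Z$, $A=\Sym V'$ and
$M=A\otimes V$.}

Write $M_{\le d}$ for the lattice of elements of $M$ of degree at most
$d$. A \emph{kernel} over a field $k$ is a $G$-stable $A_k$-submodule
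$I\subset M_k$. It has \emph{degree at most $d$} if it is generated by
its intersection with $M_{\le d}\otimes k$.

\begin{stmt}
  \label{adapted}
  For each $d$ there is an integer $m$ which is adapted to $I$ and to
  $M_k/I$, for every field $k$ and every kernel $I\subset M_k$ of degree
  at most $d$.
\end{stmt}

\begin{proof}
  The $G$-stable subspaces of $M_{\le d}\otimes k$ are the $k$-points of
  a closed subscheme $Y$ of a finite union of Grassmannians over $\Z$.
  Let $\cN$ be the quotient of $M\otimes\mathcal O_Y$ by the submodule
  which the universal subbundle generates. By generic flatness, $Y$ is a
  finite union of reduced, locally closed subschemes $\Spec R$ over
  which $\cN$ is flat. The fibers of $\cN_R$ and of
  $\ker(M_R\to\cN_R)$ then include all the modules $M_k/I$ and $I$ in
  question. Apply Proposition \ref{uniform} to these finitely many
  modules.
\end{proof}

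\begin{stmt}
  \label{constant}
  The Hilbert polynomial of the fibers of a family $N$ over $R$ is
  constant on each connected component of $\Spec R$.
\end{stmt}

\begin{proof}
  The kernel of $M_R\to N$ is generated in degrees at most $d$ for some
  $d$, and the same then holds in each fiber. Take $m$ as in
  \ref{adapted}. By \ref{base-change}, if $m\mid n+1$ then
  $F(N)_{\lambda,n}$ is locally free and has fibers
  $F(N_s)_{\lambda,n}$.
\end{proof}

\section{Boundedness}

\subsection{Graded models}
\label{models}
By \ref{adapted} there is an integer $m_1$ adapted to $M_k$ for every
field $k$. For a multiple $m$ of $m_1$, put
\[
  \cA=\bigoplus_{\lambda,\ m\mid n}F(A)_{\lambda,n},\qquad
  \cM=\bigoplus_{\lambda,\ m\mid n+1}F(M)_{\lambda,n}.
\]
We call $a=(\lambda,n)$ a \emph{degree} if $n\ge0$ and $m\mid n+1$.

\begin{stmt}
  \label{model-props}
  \begin{enumerate}[(a)]
  \item The ring $\cA$ is finitely generated, and $\cM$ is a finite
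    $\cA$-module.
  \item The map $\ev$ identifies $\cA/(\delta^m-1)$ with $A$ and
    $\cM/(\delta^m-1)\cM$ with $M$.
  \item $\cM_a\otimes k=F(M_k)_a$ for every field $k$ and every degree
    $a$.
  \end{enumerate}
\end{stmt}

\begin{proof}
  The ring $\bigoplus_{m\mid n}D_{\lambda,n}$ is finitely generated, and
  $\bigoplus_{m\mid n+1}D_{\lambda,n}$ is a finite module over it. So (a)
  follows from \ref{fg}. Part (b) restates \ref{filtration}. For (c),
  apply \ref{base-change} to each homogeneous component of $M$, viewed
  as a family over $\Z$ for the algebra $\Z$.
\end{proof}

Choose a surjection $S=\Z[x_1,\dots,x_s,y]\to\cA$ which sends the
variables to homogeneous elements and sends $y$ to $\delta^m$. Choose
also a graded surjection $\cF\to\cM$ from a free $S$-module with
homogeneous basis $e_1,\dots,e_u$. Write $(\lambda_i,n_i)$ for the
degree of $x_i$, and $(\mu_j,\nu_j)$ for that of $e_j$.

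\subsection{The boundedness theorem}
\label{bounded}

\begin{theorem}
  Fix $P:X\to\Q[t]$ and a multiple $m$ of $m_1$. Let $N=M_k/I$ run
  through the families with Hilbert polynomial $P$ over all fields $k$.
  \begin{enumerate}[(a)]
  \item There is an integer $d$ such that each $I$ has degree at most
    $d$.
  \item Only finitely many functions
    $a\mapsto\dim\operatorname{im}(\cM_a\otimes k\to F(N)_a)$ occur.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $K$ be the kernel of the graded map $\cF\otimes k\to F(N)$, and put
  $\cQ=(\cF\otimes k)/K$. The spaces $\cQ_a$ are the images in (b), and
  they are finite dimensional. The module $\cQ$ has two further
  properties.
  \begin{enumerate}[(1)]
  \item Multiplication by $y$ is injective on $\cQ$. This follows from
    \ref{filtration}.
  \item $\dim\cQ_{\lambda,n}=P(\lambda)(n+1)$ for $n+1$ sufficiently
    divisible. Indeed, some integer is adapted to $I$ by \ref{adapted}.
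    When it divides $n+1$, the map
    $F(M_k)_{\lambda,n}\to F(N)_{\lambda,n}$ is surjective, and
    \ref{model-props}(c) applies.
  \end{enumerate}

  Order the monomials $x^\alpha y^be_j$ of $\cF$ first by the
  non-negative integer $\nu_j+\sum\alpha_in_i$, and break ties by any
  term order. This is a term order. On monomials of degree $(\lambda,n)$
  that integer equals $n-mb$. So the leading monomial of a homogeneous
  element involves the least power of $y$ among its terms. In
  particular, if $y$ divides the leading monomial, then $y$ divides the
  element.

  Let $J$ be the set of leading monomials of non-zero elements of $K$.
  The preceding remark and (1) show that
  \[
    (*)\qquad yv\in J\ \Longrightarrow\ v\in J
  \]
  for every monomial $v$. The monomials of degree $a$ outside $J$ form a
  basis of $\cQ_a$.

  Let $J'$ and $\cQ'$ arise in the same way from a second family,
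  possibly over another field. Suppose that $J\subsetneq J'$, and pick
  $v\in J'$ of degree $(\lambda,n)$ with $v\notin J$. By $(*)$, the
  monomial $y^bv$ lies in $J'$ and not in $J$ for every $b\ge0$. Hence
  \[
    \dim\cQ_{\lambda,n+mb}>\dim\cQ'_{\lambda,n+mb}
    \qquad\text{for all $b\ge0$.}
  \]
  The integers $n+1+mb$ run through all large multiples of $m$, so this
  contradicts (2). Thus none of the sets $J$ properly contains another,
  and by \ref{maclagan} only finitely many occur. This proves (b).

  For a given $J$, the module $K$ is generated by its reduced Gr\"obner
  basis. Each element of that basis is a linear combination of a minimal
  generator of $J$ and of the finitely many monomials outside $J$ of the
  same degree. So there is one finite set of monomials whose span
  contains generators of every $K$. Choose $d$ so that their images
  under $\cF\to\cM\to M$ lie in $M_{\le d}$. By \ref{filtration} and
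  \ref{model-props}(b), the image of $K$ in $M_k$ is $I$. This proves
  (a).
\end{proof}

\section{The invariant Quot scheme}

\subsection{Construction in the free case}
\label{construction}
Fix $P$, and let $d$ be as in Theorem \ref{bounded}(a). By \ref{adapted}
there is a multiple $m$ of $m_1$ which is adapted to $I$ and to $M_k/I$
for all kernels $I$ of degree at most $d$. We use the models of
\S\ref{models} for this $m$. Let $h_1,\dots,h_t$ be the functions in
Theorem \ref{bounded}(b).

\begin{stmt}
  \label{to-graded}
  Let $N\in\Quot^G_P(M)(R)$. For each degree $a$, the module $F(N)_a$ is
  finite and locally free, its formation commutes with base change, and
  $\cM_a\otimes R\to F(N)_a$ is surjective. Locally on $\Spec R$, the
  function $a\mapsto\operatorname{rank}F(N)_a$ is one of the $h_j$.
\end{stmt}

\begin{proof}
  For $s\in\Spec R$, the integer $m$ is adapted to $N_s$ and to the
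  kernel of $M_s\to N_s$. The first fact and \ref{base-change} give the
  first two assertions. The second fact and \ref{model-props}(c) give
  surjectivity on each fiber, hence surjectivity. The last assertion now
  follows from the definition of the $h_j$.
\end{proof}

We also record a simple remark. Suppose that an $R$-module $N$ is a
direct sum of modules, each of which is an increasing union of finite
locally free modules along maps that are injective on fibers. We then
say that $N$ is \emph{exhausted by subbundles}. Such a module is flat.
Any $v\in N$ lies in a finite locally free submodule whose inclusion
remains injective after every base change. Therefore:

\begin{stmt}
  \label{zero-locus}
  If $N$ is exhausted by subbundles, the condition that a given set of
  elements of $N$ vanish after base change is represented by a closed
  subscheme of $\Spec R$.
\end{stmt}

\begin{prop}
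  In the free case, $\Quot^G_P(M)$ is represented by a quasi-projective
  $\Z$-scheme.
\end{prop}

\begin{proof}
  Let $H_j$ be the scheme of graded quotients of $\cM$ with Hilbert
  function $h_j$. It is a closed subscheme of the scheme attached to
  $\cF$ in \ref{HS}. Put $H=\coprod_jH_j$, and let $\cQ$ be the universal
  quotient. We cut out the required scheme in two steps.

  For each degree $a$, let $U_a\subset H$ be the open set where
  $y:\cQ_a\to\cQ_{a+(0,m)}$ is injective on fibers. By generic flatness,
  $H$ is a finite union of connected, reduced, locally closed subschemes
  over which $\cQ/y\cQ$ is flat. On each of them, the fibers of every
  graded piece of $\cQ/y\cQ$ have constant dimension. So each $U_a$ is a
  union of some of these strata. Hence there are only finitely many
  distinct $U_a$, and $H^\circ=\bigcap_aU_a$ is open.

  Over $H^\circ$, put $\cN=\cQ/(y-1)\cQ$. This is the direct sum over
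  $\lambda$ of the increasing unions over $n$ of the $\cQ_{\lambda,n}$,
  so it is exhausted by subbundles. By \ref{model-props}(b) it is a
  quotient of the $A$-module $M\otimes\mathcal O_{H^\circ}$. Let
  $\mathscr I$ be the kernel; its formation commutes with base change,
  since $\cN$ is flat. The kernel is $G$-stable precisely when the map
  $\mathscr I\to\cN\otimes\Z[G]$ induced by the coaction is zero. Since
  $\Z[G]$ is free, \ref{zero-locus} shows that this condition defines a
  closed subscheme $H'\subset H^\circ$. We claim that $H'$ represents
  $\Quot^G_P(M)$.

  An $R$-point of $H'$ gives a flat equivariant quotient $N$ of $M_R$.
  Each $z\in A^G=\cA_{0,0}$ acts on the finite $R$-modules $\cQ_a$, and
  finitely many of these generate $N$ over $A_R$. So $N$ has finite
  multiplicities by \ref{finite-mult}. In a fiber over a field $k$, the
  space $\cQ_a\otimes k$ is the image of $F(M_k)_a$ in $F(N_k)_a$. By
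  \ref{adapted}, this image is all of $F(N_k)_{\lambda,n}$ when $n+1$ is
  sufficiently divisible. Also $h_j(\lambda,n)=P(\lambda)(n+1)$ for
  $n+1$ sufficiently divisible, by (2) in \S\ref{bounded}. So $N_k$ has
  Hilbert polynomial $P$, and $N\in\Quot^G_P(M)(R)$.

  Conversely, let $N\in\Quot^G_P(M)(R)$. By \ref{to-graded}, the module
  $\bigoplus_aF(N)_a$ defines an $R$-point of $H$. By \ref{filtration},
  applied to $N$ and to its fibers, this point lies in $H^\circ$ and the
  associated quotient of $M_R$ is $N$. So it lies in $H'$.

  In both constructions $\cQ_a$ is the image of $\cM_a\otimes R$ in $N$.
  They are therefore inverse to one another, and they commute with base
  change.
\end{proof}

\subsection{The general case}
We return to arbitrary $\Lambda$, $A$ and $M$. Write
$M^\circ=\Sym V'\otimes V$ for the free module of \S\ref{free}.

\begin{proof}[Proof of Theorem \ref{thmA}]
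  The decomposition by Hilbert polynomials is \ref{constant}. The functor
  $\Quot^G_P(M)$ is the subfunctor of
  $\Quot^G_P(M^\circ)\times\Spec\Lambda$ on which the kernel of
  $M^\circ\otimes\Lambda\to M$ maps to zero in the universal family.
  That family is exhausted by subbundles. So (i) follows from
  \ref{zero-locus} and Proposition \ref{construction}.

  For (ii), choose generators $z_1,\dots,z_e$ of the $\Lambda$-algebra
  $A^G$. Choose a finite set $\Sigma$ of degrees such that the
  $\ev(\cM_a)$ with $a\in\Sigma$ generate $M^\circ$. By \ref{to-graded},
  the modules $\mathscr E(N)=\bigoplus_{a\in\Sigma}F(N)_a$ form a vector
  bundle on $\Quot^G_P(M)$, and the $z_i$ act on it. The coefficients of
  their characteristic polynomials define a morphism $\chi$ from
  $\Quot^G_P(M)$ to a finite disjoint union of affine spaces over
  $\Lambda$, one for each value of the rank. Since the source is
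  quasi-projective, $\chi$ is projective as soon as it satisfies the
  existence part of the valuative criterion.

  Let $R$ be a discrete valuation ring over $\Lambda$ with fraction field
  $K$. Let $N_K\in\Quot^G_P(M)(K)$, and suppose that the characteristic
  polynomials $f_i$ of the $z_i$ on $\mathscr E(N_K)$ have coefficients
  in $R$. The image $N$ of $M_R$ in $N_K$ is a flat equivariant quotient
  of $M_R$ with generic fiber $N_K$. The element $f_i(z_i)$ kills
  $\mathscr E(N_K)$, whose image generates $N_K$; so it kills $N$. Thus
  $N$ has finite multiplicities by \ref{finite-mult}, and its Hilbert
  polynomial is $P$ by \ref{constant}. This proves that $\chi$ is
  projective.

  If $A^G$ is finite over $\Lambda$, then \ref{finite-mult}(b) holds for
  every quotient. The same argument then shows that $\Quot^G_P(M)$ is
  proper over $\Lambda$, hence projective.
\end{proof}

\subsection{Families with a good filtration}
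We use two standard facts over a field. A module $N$ with finite
multiplicities has a good filtration if and only if
$H^1(G,N\otimes C)=0$, and in that case $H^i(G,N\otimes C)=0$ for all
$i>0$ \cite[II.4.16]{Ja}. A tensor product
$\nabla(\mu)\otimes\nabla(\nu)$ has a good filtration
\cite[II.4.21]{Ja}; the multiplicity $c^\lambda_{\mu\nu}$ of
$\nabla(\lambda)$ in it does not depend on the field.

\begin{proof}[Proof of Theorem \ref{thmB}]
  If a fiber $N_s$ satisfies the conditions of the Theorem, then
  \[
    \dim(N_s\otimes\nabla(\mu)\otimes\nabla(\nu))^G
    =\sum_\lambda c^\lambda_{\mu\nu}\,h(\lambda).
  \]
  So $h$ determines the Hilbert polynomial $P$ of $N_s$, and it suffices
  to show that the conditions define an open subset of $\Quot^G_P(M)$.
  We may suppose that we are in the free case, where this scheme is of
  finite type over $\Z$.

  Let $N$ be the universal family, and let $U$ be the set of points $s$
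  with $H^1(G,N_s\otimes C)=0$. By \ref{base-change}, applied over the
  local ring at $s$, the set $U$ is stable under generization. Let
  $\Spec R$ be a regular, integral, locally closed subscheme of dimension
  $d$ whose generic point lies in $U$. The module
  $\bigoplus_{i=1}^{d+1}H^i(G,N_R\otimes C)$ vanishes at that point. It
  is finite over $(A_R\otimes C)^G$ by \ref{fg}, so a non-zero element of
  $R$ kills it. By \ref{shift}, $U$ contains a non-empty open subset of
  $\Spec R$. These two properties imply that $U$ is open.

  By \ref{base-change}, each function
  $s\mapsto\dim(N_s\otimes\nabla(\lambda))^G$ is locally constant on $U$.
  The locus in the Theorem is thus a union of connected components of
  $U$.
\end{proof}

\subsection{Complements}
\label{complements}
We first obtain a canonical modification of any reductive quotient, of
the kind studied in characteristic $0$ in \cite{Brion} and \cite{Ter}.

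\begin{stmt}
  Suppose that $\Lambda=A^G$ is a domain, and let $P$ be the Hilbert
  polynomial of the generic fiber of $\Spec A\to\Spec A^G$. Then
  $\Quot^G_P(A)\to\Spec A^G$ is projective. It is an isomorphism over
  any open set over which $A$ is flat.
\end{stmt}

\begin{proof}
  Projectivity is Theorem \ref{thmA}(ii). Let $R$ be a noetherian ring
  over such an open set. By \ref{constant}, $A_R$ is itself a family with
  Hilbert polynomial $P$. Let $A_R/I$ be another. Each fiber $I_s$ is an
  ideal of $A_s$. It is a finite $A_s$-module, so some integer is adapted
  to it by \ref{adapted}. Hence $P_{I_s}=P-P=0$, and $I_s=0$ by
  \ref{filtration}. Nakayama's lemma gives $I=0$.
\end{proof}

\begin{rem}
  Let $\Gamma$ be an affine group scheme of finite type over a field $k$,
  and suppose that the reduced identity component of $\Gamma$ over an
  algebraic closure is reductive. Define families of quotients for
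  $\Gamma$ using condition \ref{finite-mult}(b). Embed $\Gamma$ in
  $\GL_n$; the quotient $\GL_n/\Gamma$ is affine. Induction is then an
  equivalence from $\Gamma$-equivariant $A$-modules to
  $\GL_n$-equivariant modules over $A'=(k[\GL_n]\otimes_kA)^\Gamma$. It
  respects flatness and base change, and $A'^{\GL_n}=A^\Gamma$. So
  Theorem \ref{thmA} for $\GL_n$ represents the invariant Quot functor of
  $\Gamma$ as well.
\end{rem}

\section{Examples}

\subsection{Multiplicities and Euler characteristics for $\SL_2$}
\label{ex-jump}
Let $k$ have characteristic $p>0$, let $G=\SL_2$, and identify $X$ with
$\Z$. Over $k$, the module $\nabla(p)$ is a non-split extension of the
simple module $L(p-2)$ by $L(p)$. Multiplying the class of this extension
by a variable $x$ gives a family $N$ over $k[x]$, for $A=\Lambda=k$ and a
suitable finite dimensional $M$. Its fiber is $\nabla(p)$ for $x\ne0$ and
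$L(p)\oplus L(p-2)$ for $x=0$. The dimension of
$(N_x\otimes\nabla(p-2))^G$ is $0$ for $x\neq0$ and $1$ for $x=0$. Thus
multiplicities are not locally constant, and the scheme of Theorem
\ref{thmB} need not be proper even when $A^G=k$.

Next let $\Gamma\subset G(k)$ be a subgroup of order $p$, and let
$N=k[G/\Gamma]$. Then $H^i(G,N)=H^i(\Gamma,k)$ is non-zero for every $i$,
so the jumps cannot be corrected by an Euler characteristic. On the other
hand, $\nabla(m-1)\otimes k$ is a free $k\Gamma$-module when $p\mid m$,
by \ref{steinberg}. Hence
\[
  P_N(\lambda)(t)=\frac{t(t+\lambda)}{p}.
\]

\subsection{Affine spherical varieties in characteristic 2}
\label{ex-spherical}
The \emph{weight monoid} of an affine spherical variety is the set of
weights of the eigenvectors of a Borel subgroup in its coordinate ring.
In characteristic $0$, Alexeev and Brion \cite{AB} used the invariant
Hilbert scheme to show that only finitely many affine spherical
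varieties have a given weight monoid. Losev \cite{Losev} showed that at
most one of them is smooth. Neither statement extends to all
characteristics.

\begin{prop}
  Let $k$ be algebraically closed of characteristic $2$, and let
  $G=\PGL_2\times\PGL_2\times\PGL_2$. There are infinitely many pairwise
  non-isomorphic smooth affine spherical $G$-varieties with the same
  weight monoid.
\end{prop}

\begin{proof}
  The image $\nn$ of $\mathfrak{sl}_2$ in $\mathfrak{pgl}_2$ is a two
  dimensional abelian ideal, stable under $\PGL_2$, on which the $2$-power
  map is zero. For a subspace $W\subset k^3$, let $K_W\subset G$ be the
  subgroup scheme of height one with Lie algebra
  $\nn\otimes_kW\subset\nn^3$. The diagonal subgroup $\Delta\subset G$
  normalizes $K_W$. Let $W$ run through the planes containing $(1,1,1)$,
  and put $H_W=\Delta K_W$.

  The variety $G/\Delta$ is affine. It is spherical, because $\Delta$ has
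  a dense orbit on $(\mathbf P^1)^3$. The map $G/\Delta\to G/H_W$ is
  finite and surjective, so the smooth variety $G/H_W$ is also affine and
  spherical.

  Suppose that $g\in G(k)$ conjugates $H_W$ to $H_{W'}$. Then $g$
  normalizes their common reduced subgroup $\Delta$. Since $\PGL_2(k)$
  has trivial center, $g\in\Delta(k)$, and so $H_W=H_{W'}$. As
  $H_W\cap K_{k^3}=K_W$, it follows that $W=W'$. Thus the $G$-varieties
  $G/H_W$ are pairwise non-isomorphic.

  Let $\Xi$ be the weight monoid of $G/\Delta$. For $\xi\in\Xi$, let
  $f_\xi\in k[G/\Delta]$ be the eigenvector of weight $\xi$; it is unique
  up to a scalar. The weight monoid of $G/H_W$ consists of those $\xi$
  for which $f_\xi$ is killed by the left invariant derivations in
  $\nn\otimes_kW$. Derivations kill squares, and $k[G]$ is a domain. So
  this condition depends only on the class of $\xi$ in the finite group
  $\Z\Xi/2\Z\Xi$. Only finitely many monoids can therefore occur, and
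  infinitely many of the planes $W$ give the same one.
\end{proof}

\end{document}
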